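# A short proof of existence and uniqueness of the CMC foliation of an asymptotically hyperbolic 3-manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nerz proved that an asymptotically hyperbolic 3-manifold with decay rate $\tau>5/2$ and timelike mass vector has a unique foliation near infinity by constant mean curvature (CMC) spheres, and that their centers converge to the center of mass. We give a short, self-contained proof under the same hypotheses. Existence and local uniqueness follow from one integral identity and a degree count in $\mathbb R^3$. The passage to global uniqueness uses the light-cone map, which turns the problem into a Liouville equation on the sphere. The proof also enlarges the uniqueness class.

## 1. Introduction

Let $(\mathbb H^3,b)$ be the upper unit hyperboloid in $\mathbb R^{3,1}$. Its position vector is $X=(\cosh r,\,x\sinh r)$, where $x\in\mathbb S^2$ and $r$ is the distance from $\mathbf o=(1,0)$. Let $(M,g)$ be a smooth Riemannian 3-manifold which, outside a compact set, is identified with $\{r>r_*\}\subset\mathbb H^3$. With $h=g-b$, we assume

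$$|h|+|\nabla^bh|+|\mathrm{Ric}+2g|\le c\,e^{-\tau r},\qquad |R+6|\le c\,e^{-\tau' r},\qquad \tfrac52<\tau\le3,\quad \tau'>3. \tag{1}$$

Faster decay is covered by $\tau=3$. No bound on the second derivatives of $h$ is assumed. Put $\beta=\min\{2\tau-5,\ \tau'-3\}$.

The mass vector of Chruściel and Herzlich [CH] is

$$\mathbf m=\frac1{16\pi}\lim_{\sigma\to\infty}\int_{S_\sigma}\Big[X\,(\operatorname{div}h-d\operatorname{tr}h)(\partial_r)+\operatorname{tr}h\;\partial_rX-h(\nabla X,\partial_r)\Big]d\mu_b ,$$

where $S_\sigma=\{r=\sigma\}$ and all operations refer to $b$. We assume that $\mathbf m$ is timelike. Then $\mathbf m=mz$ with $m\ne0$ and $z\in\mathbb H^3$. Following [CCS], $z$ is the *center of mass*, and the *center* of a closed surface $\Sigma$ is the point of $\mathbb H^3$ proportional to $\int_\Sigma X\,d\mu_b$.

For a closed surface in $(M,g)$, let $\nu,\gamma,d\mu,A,H,K$ be the outer normal, induced metric, area form, shape operator, mean curvature and Gauss curvature. Let $\mathring A$ be the trace-free part of $A$. A subscript $b$ indicates the metric $b$, and the sign convention is $H_b(S_\sigma)=2\coth\sigma$. We write

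$$s=\sinh\sigma,\qquad L=\Delta_\gamma+|A|^2+\mathrm{Ric}(\nu,\nu),\qquad Q(f_1,f_2)=-\int_\Sigma f_2\,Lf_1\,d\mu .$$

**Theorem A (existence).** *There is a diffeomorphism from $(\sigma_0,\infty)\times\mathbb S^2$ onto the complement of a compact subset of $M$ whose leaves $\Sigma_\sigma$ have $H=2\coth\sigma$. The center of $\Sigma_\sigma$ lies within $O(s^{-\beta})$ of $z$. Moreover:*

1. *$\Sigma_\sigma$ is a graph over a $b$-geodesic sphere of radius $\sigma$, with height function $O(s^{2-\tau})$ in $W^{2,q}(\mathbb S^2)$ for every $q<\infty$.*
2. *The lowest eigenvalue of $-L$ is $(-2+o(1))s^{-2}$, the next three are $6ms^{-3}+O(s^{-3-\beta})$, and the fifth is $(4+o(1))s^{-2}$. The leaves are stable if and only if $m>0$.*

**Theorem B (uniqueness).** *Let $\eta\in(0,4]$ and $1\le\kappa<\tau-\frac32$. There is $r_0$ with the following property. Let $\Sigma$ be an embedded sphere enclosing $\mathbf o$, with $H=2\coth\sigma$. Suppose that $\underline r=\min_\Sigma r$ and $\overline r=\max_\Sigma r$ satisfy $\underline r\ge r_0$ and $\overline r\le\kappa\,\underline r$, and that*

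$$Q(f,f)\ge-(4-\eta)\,s^{-2}\int_\Sigma f^2d\mu\qquad\text{whenever }\int_\Sigma f\,d\mu=0. \tag{2}$$

*Then $\Sigma=\Sigma_\sigma$.*

Condition (2) is Nerz's *controlled instability*; for $\eta=4$ it is stability. All constants depend only on $c,\tau,\tau',r_*,\mathbf m$ and, where they occur, $q,\eta,\kappa$.

### Previous results

Huisken and Yau [HY] and Ye [Y] constructed CMC foliations of asymptotically Schwarzschild ends. In the hyperbolic setting, Rigger [R] and Neves and Tian [NT1] treated ends asymptotic to anti-de Sitter–Schwarzschild. The uniqueness theorem of [NT1] assumes $\overline r\le\frac65\underline r+C$. Neves and Tian [NT2] then treated ends with a positive mass aspect function, and Cederbaum, Cortier and Sakovich [CCS] identified the limit of the centers in that case. Tenan [T] has recently used the foliation of [NT1] to construct surfaces of constant spacetime mean curvature.

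Under (1), the result is due to Nerz [N, Theorems 5.1–5.3], and I know of no other proof in this generality. His uniqueness theorem requires

$$\kappa<\min\Big\{2-\frac5{2\tau},\ \frac{\tau'}3\Big\},\qquad\text{and either }\eta>2\text{ or }|\Sigma|\asymp e^{2\sigma}.$$

His proof combines Simons-type integral estimates, a quantitative uniformization theorem and a spectral analysis from his earlier papers, and a regularity theorem for almost umbilic surfaces. It then runs a continuity method between $g$ and the anti-de Sitter–Schwarzschild metric in both directions, and ends with Brendle's classification theorem [B].

For asymptotically flat ends, Eichmair and Koerber [EK] gave a short proof by Lyapunov–Schmidt reduction. Their proof of the foliation property needs decay of three derivatives of the metric.

### What is new

The main contribution is the proof. It needs no deformation of the metric, no Simons identity and no classification of CMC surfaces, and it uses no result of [N] or [NT1, NT2].

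* One identity, Lemma 2, is tested against spherical harmonics of degree at most two. This gives the center of mass and the nondegeneracy of the leaves.
* A Brouwer degree count then gives existence and local uniqueness at once.
* The light-cone map gives a Liouville equation on which the isometries of $\mathbb H^3$ act by Möbius transformations. Hersch's balancing lemma therefore finds the center of an unknown CMC sphere.

Theorem B is also stronger than Nerz's theorem. It has no area hypothesis, its range of $\kappa$ does not depend on $\tau'$, and $\tau-\frac32>2-\frac5{2\tau}$. For $\tau=3$ it allows every $\kappa<3/2$, compared with at most $7/6$ in [N] and $6/5$ in [NT1].

**Remark.** The statement in [N] does not list the hypothesis that $\Sigma$ encloses $\mathbf o$. The proof there uses it, through Theorem A.2, and it cannot be dropped. Take $g=dr^2+(\sinh^2r+\chi(x)/\sinh r)\,g_0$, where $g_0$ is the round metric and $\chi\ge0$ is smooth, not identically zero, and zero on an open set. Then (1) holds with $\tau=3$, $\tau'=5$, and $\mathbf m=\frac3{8\pi}\int_{\mathbb S^2}\chi\,(1,x)$ is timelike. But $g=b$ on an open cone, which contains stable unit spheres with $\underline r\to\infty$ and $\overline r/\underline r\to1$.

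### Tools

Besides textbook geometry and elliptic theory [GT], we use the uniformization of the sphere and three classical facts.

* The mass vector transforms as a vector under isometries of $\mathbb H^3$ [CH].
* A smooth positive measure on $\mathbb S^2$ can be pushed forward by a Möbius transformation to one with barycenter $0$ (Hersch [Hs]).
* Every solution of $-\Delta U=e^{2U}$ on $\mathbb R^2$ with $\int e^{2U}<\infty$ has $\int e^{2U}=4\pi$ (Chen and Li [CL]).

## 2. Graphs over large spheres

After an isometry of $\mathbb H^3$ we may assume $z=\mathbf o$. This changes $r$ by a bounded amount, which is absorbed by changing $c,r_*$ and increasing $\kappa$ slightly.

Let $g_0,D,\Delta,d\omega$ be the metric, connection, Laplacian and area form of $\mathbb S^2$. All function spaces refer to $g_0$. We write $\|u\|$ for the $W^{2,4}$ norm, scaled so that $\|u\|_{C^1}\le\|u\|$. Let $\Lambda=\operatorname{span}\{x_1,x_2,x_3\}$ be the kernel of $\Delta+2$, and let $\Pi$ be the $L^2$ projection onto $\Lambda^\perp$.

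For $\xi\in\mathbb R^3$, let $B_\xi$ be the boost taking $\mathbf o$ to $(\sqrt{1+|\xi|^2},\xi)$. This point has distance $d_\xi=\operatorname{arsinh}|\xi|$ from $\mathbf o$. Define polar coordinates $(t,x)$ about it by $B_\xi^{-1}X=(\cosh t,\,x\sinh t)$. Consider the graphs

$$\Sigma(\sigma,\xi,u)=\{t=\sigma+u(x)\},\qquad \|u\|_{C^1}\le1,$$

which we identify with $\mathbb S^2$ by $x$. Put

$$F(u)=s^2(H-2\coth\sigma),\qquad E(u)=F(u)+(\Delta+2)u,\qquad \varepsilon=s^2e^{-\tau(\sigma-d_\xi)}.$$

In this section $u$ is smooth, $\sigma\ge1$, and $\varepsilon$ is small. By (1) and $\tau\le3$,

$$|h|+|\nabla^bh|+|\mathrm{Ric}+2g|\le C\varepsilon s^{-2}\ \text{ on the graph},\qquad s^{-1}\le C\varepsilon. \tag{3}$$

**Lemma 1.** *Pointwise on the graph,*

$$s^2(A-\coth\sigma\,I)=-(D^2u+uI)+O\Big(\varepsilon+(\varepsilon+\|u\|_{C^1})(|u|+|Du|+|D^2u|)\Big). \tag{4}$$

*Suppose $\|u\|\le1$. Write $\gamma=s^2e^{2u}(g_0+k)$ and $\partial_t=N\nu+Z$, where $Z$ is tangential and is regarded as a vector field on $\mathbb S^2$. Then*

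$$\|k\|_{W^{1,4}}+\|N-1\|_{W^{1,4}}+\|Z\|_{W^{1,4}}\le C\varepsilon^2,\qquad |\nu-\partial_t|_b\le C(\varepsilon+\|u\|)/s. \tag{5}$$

*With $Q_0(f_1,f_2)=\int(Df_1\cdot Df_2-2f_1f_2)\,d\omega$, we also have*

$$|(Q-Q_0)(f_1,f_2)|\le C(\varepsilon+\|u\|)\,\|f_1\|_{H^1}\|f_2\|_{H^1}. \tag{6}$$

*Proof.* Put $v=(1+|Du|^2/\sinh^2t)^{-1/2}$. For the metric $b$, the normal and induced metric are $\nu_b=v(\partial_t-Du/\sinh^2t)$ and $\gamma_b=\sinh^2t\,g_0+du^2$. The second fundamental form is

$$v\,(\sinh t\cosh t\,g_0+2\coth t\,du^2-D^2u).$$

Hence $A_b=\coth t\,I-D^2u/\sinh^2t+O\big(s^{-2}|Du|^2(1+|D^2u|)\big)$. To get (4), expand at $t=\sigma$ and use (3) together with the general estimate

$$|A-A_b|\le C\big(|\nabla^bh|+|h|\,|A_b|\big). \tag{7}$$

The bound on $\nu-\partial_t$ follows from $|\nu-\nu_b|\le C|h|$.

Let $e_1,e_2$ be a local orthonormal frame on $\mathbb S^2$. Along the graph, the components of $h$ in the frame $\partial_t,\ e_i/\sinh t$ are $O(\varepsilon s^{-2})$, and their $D$-derivatives are $O(\varepsilon/s)$. Also $\sinh t=se^u(1+O(s^{-2}))$ in $C^1$. Insert these bounds into

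$$\gamma=\gamma_b+h|_\Sigma,\qquad \gamma(Z,\cdot)=du+h(\partial_t,\cdot)|_\Sigma,\qquad N^2=1+h(\partial_t,\partial_t)-\gamma(Z,Z).$$

The three norms in (5) are then $O(s^{-2}+\varepsilon/s)=O(\varepsilon^2)$.

Finally, (3) and (4) give $s^2(|A|^2+\mathrm{Ric}(\nu,\nu))=2+O(\varepsilon+\|u\|)$ in $L^2$. So (6) follows from (5), the conformal invariance of the Dirichlet integral, and $H^1\subset L^4$. ∎

Define $j$ by $d\mu=s^2j\,d\omega$. By (5), $j=e^{2u}+O(\varepsilon^2)$ in $W^{1,4}$.

If $u\perp\Lambda$ and $F(u)\in\Lambda$, then $(\Delta+2)u=\Pi E(u)$. Apply the $L^q$ estimate for $\Delta+2$ on $\Lambda^\perp$, $1<q<\infty$, and bound $E(u)$ by the trace of (4). If $\varepsilon+\|u\|_{C^1}$ is small, depending on $q$, the terms containing $u$ can be absorbed. Thus

$$u\perp\Lambda,\quad F(u)\in\Lambda\quad\Longrightarrow\quad\|u\|_{W^{2,q}}\le C_q\,\varepsilon. \tag{8}$$

Let $G=\mathrm{Ric}-\frac12Rg-g$. This tensor is divergence free, it is $O(e^{-\tau r})$, and $\operatorname{tr}G=-\frac12(R+6)$.

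**Lemma 2 (Gauss identity).** *If $\|u\|=O(\varepsilon)$, then for every $\phi\in C^1(\mathbb S^2)$,*

$$\int_\Sigma\phi\,G(\nu,\nu)\,d\mu=\int_{\mathbb S^2}\phi\,\big(F(u)+(\Delta+2)u\big)\,d\omega+O(\varepsilon^2\|\phi\|_{C^1}). \tag{9}$$

*Proof.* The Gauss equation says $G(\nu,\nu)=\det A-1-K$. We have

$$\det A-1=s^{-2}(1+F\coth\sigma)+\det(A-\coth\sigma\,I).$$

By Lemma 1, $(\det A-1)\,d\mu=(1+F+2u)\,d\omega$ up to an error $O(\varepsilon^2)$ in $L^1$.

The map $(I+k)^{-1/2}$ carries orthonormal frames of $e^{2u}g_0$ to orthonormal frames of $s^{-2}\gamma$. The difference of the two connection forms does not depend on the frame, so it is a global 1-form $\vartheta$, and $|\vartheta|\le C(|k|+|Dk|)$. The structure equation gives $K\,d\mu=(1-\Delta u)\,d\omega+d\vartheta$. Subtract, multiply by $\phi$, and integrate the term $\phi\,d\vartheta$ by parts using (5). ∎

The next lemma rests on Herzlich's formula for the mass [Hz]. We verify that formula under (1), using a computation found in Jang and Miao [JM].

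**Lemma 3 (mass).** *If $\|u\|=O(\varepsilon)$, then*

$$s\int_\Sigma(1,x)\,G(\nu,\nu)\,d\mu=-8\pi m\,\big(\sqrt{1+|\xi|^2},-\xi\big)+O\big(s\varepsilon^2+e^{d_\xi-\beta(\sigma-d_\xi)}\big). \tag{10}$$

*If moreover $F(u)=\lambda\cdot x$ with $\lambda\in\mathbb R^3$, then*

$$s\lambda=6m\,\xi+O\big(s\varepsilon^2+e^{d_\xi-\beta(\sigma-d_\xi)}\big). \tag{11}$$

*Proof.* Put $\mathcal M(\Sigma)=\int_\Sigma G(\nabla^bX,\nu)\,d\mu\in\mathbb R^{3,1}$. On $\Sigma$ we have $\nabla^b(B_\xi^{-1}X)=s\,(1,x)\,\nu+O(s\varepsilon)$, and $\int_\Sigma|G|\,d\mu\le C\varepsilon$. So the left side of (10) equals $B_\xi^{-1}\mathcal M(\Sigma)+O(s\varepsilon^2)$.

First take $\Sigma=S_\sigma$ and let $\sigma\to\infty$. Then $s\varepsilon^2\to0$, and (9) gives

$$\mathcal M(S_\sigma)=\int_{S_\sigma}X(H-H_b)\,d\mu_b+o(1).$$

The first variation of mean curvature with respect to the metric is

$$2(H-H_b)=(d\operatorname{tr}h-\operatorname{div}h)(\partial_r)-\operatorname{div}_{S_\sigma}\big(h(\partial_r,\cdot)|_{S_\sigma}\big)-\coth\sigma\operatorname{tr}_{S_\sigma}h+O(e^{-2\tau\sigma}).$$

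Multiply by $X$, integrate by parts, and use $\partial_rX-X\coth\sigma=O(1/s)$. The result is minus the mass integral, up to $o(1)$. Hence $\mathcal M(S_\sigma)\to-8\pi\mathbf m$.

Since $\operatorname{Hess}_bX=Xb$ and $G$ is divergence free,

$$\operatorname{div}_g\big(G(\nabla^bX,\cdot)\big)=X\operatorname{tr}G+O(e^r|G|\,|\nabla^bh|)=O(e^{-(2+\beta)r}).$$

For a general graph $\Sigma$, integrate this over the exterior of $\Sigma$, where $r\ge\sigma-d_\xi-1$. We get $\mathcal M(\Sigma)=-8\pi m\,\mathbf o+O(e^{-\beta(\sigma-d_\xi)})$. Applying $B_\xi^{-1}$, which has norm $e^{d_\xi}$, proves (10).

Finally, (9) with $\phi=x_i$ gives $\int_\Sigma x\,G(\nu,\nu)\,d\mu=\frac{4\pi}3\lambda+O(\varepsilon^2)$. This proves (11). ∎

## 3. Existence and local uniqueness

In this section $|\xi|\le1$ and $\sigma$ is large. Thus $\varepsilon\asymp s^{2-\tau}$, so $\varepsilon\le Cs^{-\beta}$ and $\varepsilon^2\le Cs^{-1-\beta}$. The errors in (10) and (11) are $O(s^{-\beta})$.

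We begin with a Lyapunov–Schmidt reduction, as in [Y, EK]. Contracting in a weak norm avoids second derivatives of $h$.

**Lemma 4.** *There is $\delta>0$ such that, for large $\sigma$ and $|\xi|\le1$, exactly one $u\perp\Lambda$ with $\|u\|\le\delta$ satisfies $F(u)\in\Lambda$. It is smooth in $(x,\sigma,\xi)$, and $\|u\|\le C\varepsilon$.*

*Proof.* We seek the fixed points of $T=(\Delta+2)^{-1}\Pi E$ on $\mathcal B=\{u\perp\Lambda:\|u\|\le\delta\}$. The map $E\colon\mathcal B\to L^4$ is smooth, so estimates for smooth $u$ extend to $\mathcal B$ by density. By (4), $\|Tu\|\le C(\varepsilon+\|u\|^2)$. Hence $T$ maps $\mathcal B$ to itself if $\delta$ is small and $\sigma$ is large.

The variation field $\phi\,\partial_t=N\phi\,\nu+\phi Z$ gives $F'(u)\phi=-s^2L(N\phi)+\phi\,Z(F(u))$. Therefore

$$\int\psi\,E'(u)\phi\,d\omega=Q(N\phi,\psi/j)-Q_0(\phi,\psi)-\int F(u)\operatorname{div}_{g_0}(\phi\psi Z)\,d\omega .$$

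Multiplication $W^{1,4}\times H^1\to H^1$ is bounded, and $\|F(u)\|_{L^4}\le C$. So (5) and (6) give

$$\|E'(u)\phi\|_{H^{-1}}\le C(\varepsilon+\delta)\|\phi\|_{H^1}.$$

Thus, for small $\delta$, the map $T$ is an $H^1$ contraction of $\mathcal B$, which is convex and closed in $H^1$. It has a unique fixed point, and $\|u\|\le C\varepsilon$ there.

The fixed point is smooth by elliptic regularity. On $\Lambda^\perp$, the operator $\Pi F'(u)$ is Fredholm of index zero, and it is injective by the last estimate. The implicit function theorem gives smooth dependence on $(\sigma,\xi)$. ∎

For this solution write $F(u)=\lambda(\sigma,\xi)\cdot x$. The graph has $H=2\coth\sigma$ exactly when $\lambda=0$. In that case $|\xi|\le Cs^{-\beta}$, by (11).

**Lemma 5.** *Suppose $\lambda(\sigma,\xi)=0$. Let $f=a\cdot x+\Pi f$ be smooth, and define $\psi$ by $\psi\,d\omega=-Lf\,d\mu$. Then*

$$\|\Pi f\|_{H^1}\le C\big(\varepsilon|a|+\|\Pi\psi\|_{L^2}\big),\qquad \int\psi\,x\,d\omega=\frac{8\pi m}s\,a+O\big(s^{-1-\beta}|a|+\varepsilon\|\Pi\psi\|_{L^2}\big).$$

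*Proof.* Since $H=2\coth\sigma$,

$$L=\Delta_\gamma+2s^{-2}+V,\qquad V=G(\nu,\nu)+|\mathring A|^2+\tfrac12(R+6). \tag{12}$$

By (1) and (4), the last two terms of $V$ are $O(s^{-1-\beta})$ in $L^1(d\mu)$.

Let $|a|=1$ and $\phi=(a\cdot x)^2$, so that $(\Delta+6)\phi=2$. By (5) and (9), up to errors $O(s^{-1-\beta})$,

$$Q(a\cdot x,a\cdot x)=\int\big[2\phi-(2+4u)\phi-\phi\,(\Delta+2)u\big]d\omega=-\int u\,(\Delta+6)\phi\,d\omega=-2\int u\,d\omega.$$

By (9) with test function $1$, and by (10), the right side is $8\pi m/s+O(s^{-1-\beta})$. Polarization gives

$$Q(x_i,x_l)=\frac{8\pi m}s\,\delta_{il}+O(s^{-1-\beta}).$$

The form $Q_0$ has kernel $\Lambda$ and is invertible on $H^1\cap\Lambda^\perp$, and $Q-Q_0=O(\varepsilon)$ by (6). Testing the equation $Q(f,\phi)=\int\psi\phi\,d\omega$ with $\phi\in\Lambda^\perp$ gives the first estimate. Testing it with $\phi=x_i$ gives the second. ∎

**Proposition 6.** *For large $\sigma$, the map $\lambda(\sigma,\cdot)$ has exactly one zero $\xi(\sigma)$ in the unit ball. This zero depends smoothly on $\sigma$.*

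*Proof.* By (11), the map $\frac s{6m}\lambda$ is uniformly close to the identity, so it has degree one. It suffices to show that its derivative is $I+o(1)$ at every zero. Each zero then counts $+1$, and the implicit function theorem applies.

At a zero, differentiate in a unit direction $\dot\xi$. The normal speed $f=a\cdot x+\Pi f$ satisfies $-Lf=s^{-2}\dot\lambda\cdot x$. Lemma 5 with $\psi=j\,\dot\lambda\cdot x$ and $j=1+O(\varepsilon)$ gives

$$s\dot\lambda=6m\,a+o(|a|),\qquad\|\Pi f\|_{H^1}=o(|a|).$$

On the other hand, $f=g(\Xi,\nu)+N\dot u$. Here $\dot u\perp\Lambda$, and $\Xi$ is the Killing field of $b$ with matrix $B_\xi^{-1}\dot B_\xi$ in the coordinates $B_\xi^{-1}X$. Since $\xi=o(1)$, this matrix is within $o(1)$ of the infinitesimal boost in the direction $\dot\xi$. So $dt(\Xi)=\dot\xi\cdot x+o(1)$ and $|\Xi|_b\le Cs$ on $\Sigma$. By (5),

$$f/N=\dot\xi\cdot x+\dot u+o(1).$$

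Projecting onto $\Lambda$ gives $a=\dot\xi+o(1)$. Hence $\frac s{6m}\dot\lambda=\dot\xi+o(1)$. ∎

**Proof of Theorem A.** Let $\Sigma_\sigma$ be the graph belonging to $\xi(\sigma)$. Assertion 1 is (8). Also

$$B_\xi^{-1}\int_{\Sigma_\sigma}X\,d\mu_b=4\pi s^3\big(\mathbf o+O(\varepsilon)\big),$$

so the center of $\Sigma_\sigma$ lies within $O(|\xi|+\varepsilon)=O(s^{-\beta})$ of $\mathbf o$.

*Foliation.* Let $f$ be the normal speed of $\sigma\mapsto\Sigma_\sigma$. Differentiating $H=2\coth\sigma$ gives $Lf=2s^{-2}$. By (12), $-L(f-1)=V$. The function $\psi=s^2jV$ satisfies $\|\psi\|_{L^2}\le C\varepsilon$, and (10) gives $\int\psi x\,d\omega=O(s^{-1-\beta})$. Lemma 5, applied to $f-1$, yields $\|f-1\|_{H^1}\le Cs^{-\beta}$.

On $\mathbb S^2$, the equation for $f-1$ reads

$$-s^2j\,\Delta_\gamma(f-1)=\psi+(2j+\psi)(f-1).$$

It is uniformly elliptic and in divergence form, and its right side is $O(s^{-\beta})$ in $L^{3/2}$. The local boundedness estimate [GT, Theorem 8.17] gives $f=1+O(s^{-\beta})$ uniformly.

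So the parametrization of the leaves by $(\sigma,x)$ is a local diffeomorphism, and the enclosed regions increase strictly with $\sigma$. They exhaust $M$ because $\min_{\Sigma_\sigma}r\to\infty$. The parametrization is therefore a diffeomorphism from $(\sigma_0,\infty)\times\mathbb S^2$ onto the exterior of $\Sigma_{\sigma_0}$.

*Spectrum.* By (6) and the min–max principle, the first five eigenvalues of $-s^2L$ converge to $-2,0,0,0,4$. Let $\alpha=o(1)$ be one of the middle three, with eigenfunction $\phi=a\cdot x+\Pi\phi$. Lemma 5 with $\psi=\alpha j\phi$ gives first $\|\Pi\phi\|_{H^1}\le C\varepsilon|a|$, and then $\alpha=6m/s+O(s^{-1-\beta})$.

The normal speed $f$ satisfies $Q(f,\phi)=-2s^{-2}\int\phi\,d\mu$ for all $\phi$. So $Q(f,f)<0$, and the functions of mean zero form the $Q$-orthogonal complement of $f$. On them $Q$ has index $0$ if $m>0$ and index $3$ if $m<0$. ∎

## 4. Proof of Theorem B

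Consider a sequence of spheres $\Sigma$ satisfying the hypotheses, with $\underline r\to\infty$. It suffices to show that a subsequence consists of leaves. We omit the index and pass to subsequences freely. The metric may vary along the sequence as long as $c,\tau,\tau',r_*,\mathbf m$ are fixed.

### Step 1. Area

Compare $\Sigma$ with the coordinate spheres that touch it from outside and from inside. This gives

$$2\coth\overline r-Ce^{-\tau\overline r}\le2\coth\sigma\le2\coth\underline r+Ce^{-\tau\underline r}.$$

Since $\tau>2$, we get $\underline r-o(1)\le\sigma\le\overline r+o(1)$. Since $2\kappa<2\tau-3\le\tau$, it follows that $e^{-\tau\underline r}=o(s^{-2})$. The Gauss and Codazzi equations now give

$$K=(1+o(1))s^{-2}-\tfrac12|\mathring A|^2,\qquad|\operatorname{div}\mathring A|=o(s^{-2}). \tag{13}$$

Similarly, $|A|^2+\mathrm{Ric}(\nu,\nu)=(2+o(1))s^{-2}+|\mathring A|^2$.

Put $W=\int|\mathring A|^2d\mu$. As in Christodoulou and Yau [CY], Hersch's lemma gives a conformal diffeomorphism $\Sigma\to\mathbb S^2$ whose three components have mean zero. Their Dirichlet integrals sum to $8\pi$. Inserting them in (2), and separately applying Gauss–Bonnet to (13), we obtain

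$$8\pi\ge W+(\eta-2+o(1))\,s^{-2}|\Sigma|,\qquad 8\pi=-W+(2+o(1))\,s^{-2}|\Sigma|.$$

Adding gives $(\eta+o(1))s^{-2}|\Sigma|\le16\pi$. Hence

$$s^2\le|\Sigma|\le Cs^2,\qquad W\le C. \tag{14}$$

### Step 2. The bound $|\mathring A|\le C/s$

Let $f$ be any function on $\Sigma$, with mean $\bar f$. By (2) and (14),

$$\int|\mathring A|^2f^2\le2\int|\mathring A|^2(f-\bar f)^2+2W\bar f^2\le2\int|\nabla f|^2+Cs^{-2}\int f^2. \tag{15}$$

So the first eigenfunction $\phi>0$ of $-2\Delta_\gamma-|\mathring A|^2+Cs^{-2}$ is a supersolution. As in [FS], it lifts to any surface that maps locally isometrically into $\Sigma$. Multiplying by $f^2/\phi$ and integrating by parts shows that the outer inequality in (15) holds on such a surface for compactly supported $f$.

Suppose that $\Theta=\max|\mathring A|$ satisfies $s\Theta\to\infty$. Multiply lengths by $\Theta$, and let $\Phi$ be the rescaled trace-free second fundamental form. By (13),

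$$\max|\Phi|=1,\qquad K=-\tfrac12|\Phi|^2+o(1),\qquad\operatorname{div}\Phi=o(1).$$

Since $K\le o(1)$, the exponential map at a maximum point of $|\Phi|$ is eventually a local diffeomorphism on any fixed disc. Pull everything back by it. The metric becomes $d\varrho^2+J^2d\theta^2$, with $J_{\varrho\varrho}=-KJ$.

We first show that $\Phi$ is small on average, following Pogorelov [P]. Put

$$\ell(\varrho)=\int_0^{2\pi}J\,d\theta,\qquad\mathcal E(\varrho)=\int_0^{2\pi}|\Phi|^2J\,d\theta=2\ell''(\varrho)+o(1).$$

For fixed $\varrho_0$ and a fixed Lipschitz function $f(\varrho)$ with $f(\varrho_0)=0$, inequality (15) gives

$$\int_0^{\varrho_0}\mathcal Ef^2\le2\int_0^{\varrho_0}\ell f'^2+o(1).$$

For $f=\varrho_0-\varrho$, two integrations by parts turn the left side into $4\int_0^{\varrho_0}\ell-4\pi\varrho_0^2+o(1)$. Hence $\int_0^{\varrho_0}\ell\le2\pi\varrho_0^2+o(1)$ for every $\varrho_0$.

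Now take $\varrho_0=e^n$ and $f=\min\{1,\,1-\frac1n\log\varrho\}$. Each interval $[e^{i-1},e^i]$ contributes at most $C/n^2$ to $\int\ell f'^2$. So $\int_0^1\mathcal E\le C/n+o(1)$ for every $n$, that is,

$$\int_0^1\mathcal E\,d\varrho\to0. \tag{16}$$

A Cauchy-type formula shows that this is impossible. In the frame $e_1=\partial_\varrho$, $e_2=J^{-1}\partial_\theta$, put $\varphi=\Phi_{11}-i\Phi_{12}$. The equation $\operatorname{div}\Phi=o(1)$ reads

$$\varphi_\varrho+\frac{2J_\varrho}J\varphi+\frac iJ\varphi_\theta=o(1).$$

Let $\mathcal I(\varrho)=\varrho^{-1}\int_0^{2\pi}\varphi\,e^{-2i\theta}J\,d\theta$. Since $|\Phi|=1$ at the origin, $|\mathcal I(0+)|=\sqrt2\,\pi$. Integration by parts in $\theta$ gives, for $\varrho\le1$,

$$\mathcal I'=\int_0^{2\pi}\Big[\Big(\frac J\varrho\Big)_\varrho+\frac{2(1-J_\varrho)}\varrho\Big]\varphi\,e^{-2i\theta}\,d\theta+o(1).$$

This is bounded, because $J=\varrho+O(\varrho^3)$ and $J_\varrho=1+O(\varrho^2)$. So $|\mathcal I|\ge1$ on a fixed interval $(0,\varrho_1)$. But $\varrho|\mathcal I|^2\le C\mathcal E$ by Cauchy–Schwarz, which contradicts (16). Hence $|\mathring A|\le C/s$.

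### Step 3. The light-cone map

The following construction goes back to Epstein [Ep]; see also [EGM]. Regard $\nu_b$ as a vector in $\mathbb R^{3,1}$. The vector $Y=X+\nu_b$ is null and future pointing, so

$$Y=e^{\sigma+w}(1,y),\qquad y\colon\Sigma\to\mathbb S^2,\quad w\colon\Sigma\to\mathbb R.$$

We have $dY=dX\circ(I+A_b)$. By Step 2 and (7), $A_b=A+o(s^{-2})=I+o(1)$. Hence $\hat\gamma=\langle dY,dY\rangle=e^{2(\sigma+w)}y^*g_0$ is a metric. So $y$ is a local diffeomorphism, and therefore a diffeomorphism. We regard $w$ as a function of $y$.

The normal space of the immersion $Y$ is spanned by $Y$ and $\underline Y=X-\nu_b$, with $\langle Y,\underline Y\rangle=-2$. Taking inner products with these two vectors shows that

$$\operatorname{Hess}_{\hat\gamma}Y=\tfrac12\hat\gamma\,\underline Y+\tfrac12\hat\gamma(P\cdot,\cdot)\,Y,\qquad P=(I-A_b)(I+A_b)^{-1}. \tag{17}$$

By the Gauss equation, $\hat\gamma$ has curvature $-\frac12\operatorname{tr}P=(\det A_b-1)/\det(I+A_b)$. Its area form is $\det(I+A_b)\,d\mu_b$. Consequently

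$$1-\Delta w=\mathcal Ke^{2w},\qquad\mathcal K=1-\tfrac12s^2|\mathring A|^2+o(1),\qquad e^{2w}d\omega=(1+o(1))\,s^{-2}d\mu. \tag{18}$$

An approximate equation of this type, for the radius function, appears in [NT1] and [N]. By Steps 1 and 2, both $\mathcal K$ and $\int e^{2w}d\omega$ are bounded.

We claim that $W\to0$. The trace-free part of the time component of (17) is

$$(D^2w-dw^2)^\circ=\tfrac12\hat\gamma(\mathring P\cdot,\cdot).$$

Since $|\mathring A_b|\le C|\mathring P|$, this implies

$$\int_\Sigma|\mathring A|\,d\mu\le o(1)+C\int\big(|D^2w|+|Dw|^2\big)\,d\omega .$$

The time component of $Y$ is at most $e^r$, so $w\le\overline r-\sigma$. Then (18) gives $\|\Delta w\|_{L^1}\le C$ and $\|\Delta w\|_{L^2}\le Ce^{\overline r-\sigma}$. Furthermore,

$$\|D^2w\|_{L^2}\le\|\Delta w\|_{L^2},\qquad\int|Dw|^2d\omega\le\operatorname{osc}w\;\|\Delta w\|_{L^1}\le C\|\Delta w\|_{L^2}.$$

As $\kappa<2$, we conclude that

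$$W\le\max|\mathring A|\int_\Sigma|\mathring A|\,d\mu\le Ce^{\overline r-2\sigma}\to0.$$

By (18),

$$\int|\mathcal K-1|\,e^{2w}d\omega\to0,\qquad\int e^{2w}d\omega\to4\pi. \tag{19}$$

A change of Lorentz frame composes $y$ with a Möbius transformation. It does not change $\hat\gamma$ or $\mathcal K$ on $\Sigma$, so it preserves (18) and (19). By Hersch's lemma, we may choose the frame so that

$$\int y\,e^{2w}\,d\omega=0. \tag{20}$$

*In this frame, $w\to0$ in $C^1$.* Suppose first that $\max w\to\infty$. In suitably dilated stereographic coordinates centered at a maximum point, $e^{2w}g_0$ is $e^{2U}$ times the flat metric, where

$$U\le0=U(0),\qquad-\Delta_{\mathbb R^2}U=\mathcal Ke^{2U}.$$

The right side is bounded. By Harnack's inequality and (19), a subsequence converges in $C^1_{\rm loc}$ to a solution of $-\Delta_{\mathbb R^2}U=e^{2U}$ of finite area. This area is $4\pi$, by [CL]. In view of (19), the whole measure $e^{2w}d\omega$ then concentrates at one point, which contradicts (20).

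Thus $w\le C$. By (18) and (19), $w$ is bounded in $W^{2,4}$, and any $C^1$ limit solves $1-\Delta w=e^{2w}$. The limit metric $e^{2w}g_0$ has curvature one, so it is a Möbius pullback of $g_0$. That is, $e^{-w}=\sqrt{1+|\zeta|^2}+\zeta\cdot y$ for some $\zeta\in\mathbb R^3$. Condition (20) forces $\zeta=0$.

### Step 4. The sphere $\Sigma$ is a small graph

Take any Lorentz frame in which $\|w\|_{C^1}\le C$. Write $X=(\cosh t,\,x\sinh t)$ in this frame, and put $v=b(\nu_b,\partial_t)$. The time components of $Y$ and of $dY=dX\circ(I+A_b)$, and the identity $\langle X,Y\rangle=-1$, give

$$e^{\sigma+w}=\cosh t+v\sinh t,\qquad|Dw|=\sqrt{1-v^2}\,\sinh t,\qquad\cosh t-x\cdot y\,\sinh t=e^{-\sigma-w}.$$

The first identity gives $t\to\infty$, and the second gives $(1-|v|)\sinh t\to0$. The first then excludes $v\le0$ and yields $t=\sigma+w+o(1)$. The third gives $|x-y|\to0$.

Since $v\to1$, the map $x\colon\Sigma\to\mathbb S^2$ is a local diffeomorphism, hence a diffeomorphism. So $\Sigma$ is a graph $t=\sigma+u(x)$, with

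$$\|u-w\|_{C^0}\to0,\qquad|Du|(x)=|Dw|(y)/v. \tag{21}$$

We now arrange $u\perp\Lambda$. Boost the frame of (20) by $B_\zeta$, where $|\zeta|\le1$. The identity $e^w(1,y)=e^{w_\zeta}B_\zeta(1,y')$ shows that the new function is

$$w_\zeta(y')=w(y)-\log\big(\sqrt{1+|\zeta|^2}+\zeta\cdot y'\big).$$

Thus $\|w_\zeta\|_{C^1}\le C|\zeta|+o(1)$, and (21) applies to the corresponding graph function $u_\zeta$. The continuous maps $\zeta\mapsto\int u_\zeta\,x\,d\omega$ converge uniformly to

$$\zeta\mapsto-\int x\,\log\big(\sqrt{1+|\zeta|^2}+\zeta\cdot x\big)\,d\omega .$$

This vector has negative inner product with $\zeta$ whenever $\zeta\ne0$. By Brouwer's theorem, the maps have zeros $\zeta\to0$.

Every Lorentz frame is given by some $B_\xi$ up to a rotation, and rotations preserve $\Lambda$. We have proved that

$$\Sigma=\Sigma(\sigma,\xi,u)\quad\text{for some }\xi\in\mathbb R^3,\qquad u\perp\Lambda,\qquad\|u\|_{C^1}\to0.$$

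### Step 5. The mass fixes the center

Since $\Sigma$ encloses $\mathbf o$, we have $\underline r=\sigma-d_\xi+O(1)$ and $\overline r=\sigma+d_\xi+O(1)$. By Step 1, $\varepsilon\le Cs^2e^{-\tau\underline r}\to0$, so (8) gives $\|u\|\le C\varepsilon$. Now apply (11) with $\lambda=0$:

$$|\xi|\le C\big(s\varepsilon^2+e^{d_\xi-\beta(\sigma-d_\xi)}\big)\le Ce^{d_\xi}\Big(e^{2\overline r-(2\tau-3)\underline r}+e^{-\beta\underline r}\Big).$$

The last bracket tends to zero because $\kappa<\tau-\frac32$. Since $e^{d_\xi}\le1+2|\xi|$, it follows that $\xi\to0$.

So eventually $|\xi|\le1$ and $\|u\|\le\delta$. Then $u$ is the solution in Lemma 4, and $\xi$ is the zero in Proposition 6. Hence $\Sigma=\Sigma_\sigma$. ∎
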